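\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Naruki arrangements and plane curves with many tacnodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest number $t(d)$ of tacnodes on a reduced complex plane curve of degree $d$ with simple singularities. The Hirzebruch--Ivinskis inequality gives $t(d)\le 2d^2/9$, and Hirano's iteration of Kummer coverings gives about $d^2/5$ tacnodes. We prove that $t(d)\ge 3d^2/14-13d$ for every $d$, which is asymptotically $27/28$ of the upper bound. When $28$ divides $d$, we construct a union of seven smooth curves with exactly $3d(d-6)/14$ tacnodes. It is the inverse image of an explicit arrangement of seven conics under a covering branched along six lines.
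\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The four conics $x^2\pm y^2\pm z^2=0$ form a curve of degree $8$ with $12$ tacnodes: any two of them touch at two points. This arrangement was studied by I. Naruki in \cite{N}. It is the inverse image, under the Kummer covering $(x:y:z)\mapsto (x^4:y^4:z^4)$, of a conic inscribed in the coordinate triangle. It is thus one of the simplest cases in which a covering turns a special position with respect to the branch locus into many singular points.

How many singular points of a given type a plane curve of degree $d$ can have is a classical question, surveyed in \cite{GS}. The answer is known for nodes. For cusps and tacnodes, the next two types, the maximum grows like a multiple of $d^2$, and the main problem is to find the constant. For cusps, iterated coverings gave the lower bounds $9/32$ (Hirano, \cite{Ha}) and $283/960$ (Calabri, Paccagnan and Stagnaro, \cite{CPS}). The upper bound $(125+\sqrt{73})/432$ is due to Langer \cite{L}.

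For tacnodes, the inequality of Hirzebruch and Ivinskis (\cite{Hi}, \cite{I}), which rests on Miyaoka's work \cite{M}, shows that the constant is at most $2/9$; see \cite{DP} for related bounds. Existence theorems based on singular points in general position, such as those of \cite{Roe}, cannot go beyond $1/6$, because a tacnode imposes three conditions. Arrangements of conics have received much attention (\cite{N}, \cite{M}, \cite{DJP}), but by a theorem of Megyesi and Szab\'o \cite{MS} they have only $o(d^2)$ tacnodes. The best lower bound that we know from the literature is $1/5$. It comes from Hirano's iteration with exponent $4$, whose first step is Naruki's arrangement.

In this article we raise the lower bound to $3/14$. We prove in Theorem \ref{main} that, for every $d$ divisible by $28$, there is a curve of degree $d$ whose singularities are exactly
$$\frac{3d(d-6)}{14}\ \text{ tacnodes and }\ \frac{18d}{7}\ \text{ nodes}.$$
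For the maximal number $t(d)$ of tacnodes (Definition \ref{def:t}) we deduce in Theorem \ref{alld} that
$$0.2142\ldots=\frac{3}{14}\ \le\ \lim_{d\to\infty}\frac{t(d)}{d^2}\ \le\ \frac29=0.2222\ldots .$$
So the upper bound is asymptotically correct up to a factor $27/28$. We do not determine the exact value of the limit.

The new ingredient is a pair of Naruki arrangements with one conic in common. The other conics form two sextics, and we place them so that the pencil they span contains the six sides of a complete quadrangle. All $36$ transversal intersections then lie on these six lines. The plane has self-coverings of arbitrarily large degree in which almost every sheet is simply ramified over the six lines, and such a covering turns almost all inverse images of the nodes into tacnodes.

These coverings are not new. They come from the complex crystallographic groups classified by Kaneko, Tokunaga and Yoshida \cite{KTY}, and are closely related to the Latt\`es maps of $\PP^2$ studied by Ueda \cite{U}, Dupont \cite{D} and Rong \cite{Ro}. The idea of producing singularities by pulling back under a highly ramified map is the one used in \cite{Ha}, \cite{CPS} and, for nodal surfaces, by Chmutov \cite{C}.

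\vskip 2mm
The paper is arranged as follows. Section \ref{prelim} contains the definitions, the known bounds and the properties of Naruki arrangements. In Section \ref{coverings} we construct the coverings directly, without any theory of crystallographic groups. In Section \ref{conics} we write down the seven conics, prove the identity that relates them to the six lines, and determine their singular points. Section \ref{multiple} proves the main theorem for degrees divisible by $28$, and Section \ref{general} treats arbitrary degree. In Section \ref{tangent} we apply the result to families of smooth curves that are pairwise tangent at almost all their common points.

\section{Preliminaries}\label{prelim}

We work over $\CC$. A plane curve is reduced, but it may be reducible.

\subsection{Tacnodes}
A {\em node} (type $A_1$) is the union of two smooth branches with intersection multiplicity $1$. A {\em tacnode} (type $A_3$) is the union of two smooth branches with intersection multiplicity $2$. The {\em simple} singularities are those of types $A$, $D$, $E$.

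\begin{defn}\label{def:t}\rm
We denote by $t(d)$ the largest number of tacnodes on a plane curve of degree $d$ having only simple singularities.
\end{defn}

We use the following case of the Hirzebruch--Ivinskis inequality. It is needed only for the upper bounds.

\begin{thm}\label{HI}
If $d\ge 6$ is even, then $t(d)\le \dfrac{2d(5d-6)}{45}$.
\end{thm}

\begin{proof}
For a curve of even degree $d\ge 6$ with simple singularities one has $\sum_p m(p)\le d(5d-6)/2$. Here $p$ runs over the singular points, $m(p)>0$ depends only on the type of $p$, and $m(A_r)=3r(r+2)/(r+1)$; see \cite{Hi}, \cite{I} or \cite[\S 1.3]{GS}. In particular $m(A_3)=45/4$.
\end{proof}

\begin{ex}\label{hirano}\rm
We recall how the method of \cite{Ha} applies to tacnodes. Take as coordinate lines three general tangent lines of a curve of degree $d$ with $t$ tacnodes, and pull back under $(x:y:z)\mapsto(x^4:y^4:z^4)$. The new curve has degree $4d$ and $16t+12$ tacnodes. Starting from a smooth conic, one gets curves of degree $d=2\cdot 4^k$ with $(d^2-4)/5$ tacnodes.
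\end{ex}

The question we are concerned with is the following.

\begin{prob}\label{problem}\rm
Determine the asymptotic behaviour of $t(d)/d^2$.
\end{prob}

\subsection{Naruki arrangements}

\begin{defn}\rm
Let $\ell_1,\ell_2,\ell_3$ be independent linear forms. The associated {\em Naruki arrangement} is the union of the four smooth conics defined by
$$\ell_1^2+\ell_2^2+\ell_3^2,\quad -\ell_1^2+\ell_2^2+\ell_3^2,\quad \ell_1^2-\ell_2^2+\ell_3^2,\quad \ell_1^2+\ell_2^2-\ell_3^2 .$$
\end{defn}

\begin{lem}\label{naruki}
A Naruki arrangement has exactly $12$ singular points, and all of them are tacnodes.
\end{lem}

\begin{proof}
The six pairs of conics generate the six ideals $(\ell_i^2,\ \ell_j^2\pm\ell_k^2)$, where $\{i,j,k\}=\{1,2,3\}$. Each ideal defines two points of length $2$, and the twelve points are distinct.
\end{proof}

\section{Coverings branched along six lines}\label{coverings}

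From now on $\Delta\subset\PP^2$ is the union of six lines defined by
$$\delta=xyz(x-y)(y-z)(z-x).$$
It is invariant under permutations of the coordinates. Up to such permutations, its components are $z=0$ and $x=y$, and its singular points are $(1:1:1)$, $(0:0:1)$ and $(1:1:0)$.

\begin{defn}\rm
A {\em $\Delta$-covering of order $e$} is a morphism $g:\PP^2\to\PP^2$, given by three forms of degree $e\ge1$ without common zeros, such that
\begin{itemize}
\item[(i)] $g$ is \'etale over $\PP^2\setminus\Delta$;
\item[(ii)] every component of the divisor $g^*\Delta$ has multiplicity $1$ or $2$.
\end{itemize}
We then write $g^*\Delta=2R_g+\Delta_g$, where $R_g$ and $\Delta_g$ are reduced and have no common component.
\end{defn}

Such a morphism is finite of degree $e^2$.

\begin{lem}\label{local}
Let $g$ be a $\Delta$-covering of order $e$.
\begin{itemize}
\item[(1)] The curve $\Delta_g$ has degree $6$.
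\item[(2)] Let $p$ be a smooth point of $\Delta$, let $(u,v)$ be local analytic coordinates at $p$ with $\Delta=\{u=0\}$, and let $q\in g^{-1}(p)$. There are local coordinates $(a,b)$ at $q$ in which $g(a,b)=(a^k,b)$, where $k=1$ if $q\in\Delta_g$ and $k=2$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(1) By (i) and (ii), $R_g$ is the ramification divisor of $g$. It is defined by the Jacobian determinant, which has degree $3(e-1)$. Hence $\deg\Delta_g=6e-6(e-1)=6$.

(2) Let $U$ be a small coordinate bidisc around $p$, and let $V$ be the connected component of $g^{-1}(U)$ containing $q$. Then $V\setminus g^{-1}(\Delta)$ is a connected finite unramified covering of $U\setminus\Delta$, whose fundamental group is $\ZZ$. So it is isomorphic to the covering $(a,b)\mapsto(a^k,b)$ for some $k\geq 1$. Both coverings extend to finite maps from smooth surfaces onto $U$, so the isomorphism extends by Riemann's extension theorem. Now $k$ is the multiplicity of the only component of $g^*\Delta$ through $q$.
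\end{proof}

We construct $\Delta$-coverings by composing a Kummer covering with the symmetric square of a rational function. Symmetric squares were used in this way in \cite{U}.

\begin{lem}\label{phi}
Let $b_1,\dots,b_4\in\PP^1$ be distinct points and let $m\ge1$. There is a morphism $\varphi:\PP^1\to\PP^1$ of degree $m$ which is \'etale over $\PP^1\setminus\{b_1,\dots,b_4\}$ and whose ramification indices are at most $2$.
\end{lem}

\begin{proof}
Consider the permutations $\rho(i)=-i$ and $\rho'(i)=1-i$ of $\ZZ/m\ZZ$. They generate a transitive group, and $\rho\rho\rho'\rho'=1$. By Riemann's existence theorem there is a connected covering $\varphi:B\to\PP^1$ of degree $m$, unramified away from the points $b_i$, with local monodromies $\rho,\rho,\rho',\rho'$ at these points.

For either parity of $m$, the permutations $\rho$ and $\rho'$ have two fixed points in total. Their cycle decompositions therefore contain $m-1$ transpositions in total. Thus $\varphi$ has $2m-2$ ramification points, all simple, and $B$ is rational by the Riemann--Hurwitz formula.
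\end{proof}

\begin{prop}\label{existence}
For every $m\ge1$ there is a $\Delta$-covering of order $2m$.
\end{prop}

\begin{proof}
Let $\kappa:\PP^2\to\PP^2$ be the Galois covering with group $(\ZZ/2\ZZ)^2$ given by
$$(x:y:z)=\kappa(X:Y:Z)=(X^2:Y^2:Y^2-Z^2).$$
It is \'etale outside $XYZ=0$, and
\begin{equation}\label{kappa}
\kappa^*\delta=(XYZ)^2\,(X^2-Y^2)(Y^2-Z^2)(Y^2-Z^2-X^2).
\end{equation}
Let $K$ be the smooth conic $X^2+Z^2=Y^2$. The four lines $X=\pm Y$ and $Z=\pm Y$ are tangent to $K$. Denote by $\Gamma$ the union of $K$ and these four lines.

Identify the source of $\kappa$ with $\Sym^2\PP^1$ in such a way that $K$ is the diagonal. The tangent lines of $K$ are then the lines $L_b=\{\{b,c\}: c\in\PP^1\}$. So $\Gamma=K\cup L_{b_1}\cup\dots\cup L_{b_4}$ for four distinct points $b_i$. Choose $\varphi$ as in Lemma \ref{phi} and define a finite morphism
$$\Phi:\Sym^2\PP^1\to\Sym^2\PP^1,\qquad \Phi(\{p,q\})=\{\varphi(p),\varphi(q)\}.$$

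If $\varphi(p)\ne\varphi(q)$, then near $\{p,q\}$ the map $\Phi$ is the product of the germs of $\varphi$ at $p$ and at $q$. It follows that $\Phi$ is \'etale over the complement of $\Gamma$. It also follows that $\Phi^*L_b=\sum_{\varphi(p)=b}e_pL_p$, where $e_p\le 2$ is the ramification index of $\varphi$ at $p$. In particular $\Phi$ is given by forms of degree $m$.

Now let $\varphi(p)=\varphi(q)\notin\{b_1,\dots,b_4\}$. If $p=q$, then $\Phi$ is a local isomorphism at $\{p,q\}$. If $p\ne q$, it has the local form $(a,b)\mapsto(a+b,ab)$, which is simply ramified. Therefore all components of $\Phi^*\Gamma$ have multiplicity at most $2$.

Put $g=\kappa\circ\Phi$. It is given by forms of degree $2m$, and by (\ref{kappa}) it is \'etale over $\PP^2\setminus\Delta$. No component of $XYZ=0$ lies in $\Gamma$. Hence the pull-back of $XYZ=0$ under $\Phi$ is reduced and has no component in common with $\Phi^*\Gamma$. By (\ref{kappa}) again, all components of $g^*\Delta$ have multiplicity at most $2$.
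\end{proof}

\begin{ex}\label{ueda}\rm
Explicit $\Delta$-coverings of order $2^n$ are given by the iterates of Ueda's map (\cite{U}, \cite{D})
$$f(x:y:z)=\bigl((-x+y+z)^2:(x-y+z)^2:(x+y-z)^2\bigr).$$
Indeed, $f^*(x-y)=-4z(x-y)$, and similarly for $y-z$ and $z-x$. So $f$ is a $\Delta$-covering with $\Delta_f=\Delta$, and the claim follows by induction on $n$.
\end{ex}

\section{An arrangement of seven conics}\label{conics}

Let $\alpha_1,\alpha_2,\alpha_3$ be the roots of
$$P(T)=T^3-2T^2+5T-6 .$$
The polynomial $P$ is increasing on the real line, with $P(1)=-2$ and $P(2)=4$. So it has no integer root, and it is irreducible over $\QQ$. In particular its roots are distinct. We set
$$Q=3(x^2+y^2+z^2)-5(xy+yz+zx),\qquad s=x+y+z,$$
and, for each permutation $\sigma\in S_3$,
$$\ell_\sigma=\alpha_{\sigma(1)}x+\alpha_{\sigma(2)}y+\alpha_{\sigma(3)}z,\qquad Q_\sigma=Q+\ell_\sigma^2 .$$

\begin{defn}\rm
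We denote by $C$ and $C_\sigma$ the conics $Q=0$ and $Q_\sigma=0$. We put
$$F_+=\prod_{\sigma\text{ even}}Q_\sigma,\qquad F_-=\prod_{\sigma\text{ odd}}Q_\sigma,$$
and denote by $W_\pm$ the sextic $F_\pm=0$. Finally, $W=C\cup W_+\cup W_-$.
\end{defn}

\begin{lem}\label{twonaruki}
Both $C\cup W_+$ and $C\cup W_-$ are Naruki arrangements.
\end{lem}

\begin{proof}
For a suitable ordering $\alpha,\beta,\gamma$ of the roots, the three forms $\ell_\sigma$ of a given parity are
$$\ell_1=\alpha x+\beta y+\gamma z,\qquad \ell_2=\beta x+\gamma y+\alpha z,\qquad \ell_3=\gamma x+\alpha y+\beta z .$$
We have $\alpha+\beta+\gamma=2$, $\alpha\beta+\beta\gamma+\gamma\alpha=5$ and $\alpha^2+\beta^2+\gamma^2=-6$. Therefore
\begin{equation}\label{sums}
\ell_1+\ell_2+\ell_3=2s,\qquad \ell_1^2+\ell_2^2+\ell_3^2=-2Q .
\end{equation}
The matrix of $Q$ has eigenvalues $-2$, $11/2$, $11/2$. So $Q$ has rank $3$, and the $\ell_i$ are independent. By (\ref{sums}), $-2(Q+\ell_1^2)=-\ell_1^2+\ell_2^2+\ell_3^2$, and similarly for $\ell_2$ and $\ell_3$.
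\end{proof}

The polynomial $P$ was chosen so that the next identity holds.

\begin{prop}\label{pencil}
There is a constant $c\neq0$ such that $F_+-F_-=c\,\delta$.
\end{prop}

\begin{proof}
Let $N_+$ and $N_-$ be the products of the $\ell_\sigma$ with $\sigma$ even and with $\sigma$ odd. Fix a sign and keep the notation of the previous proof, so that $N_\pm=\ell_1\ell_2\ell_3$. From (\ref{sums}) we get
$$\sum_{i<j}\ell_i\ell_j=2s^2+Q,\qquad \sum_{i<j}\ell_i^2\ell_j^2=(2s^2+Q)^2-4sN_\pm .$$
Expanding $F_\pm=\prod_i(Q+\ell_i^2)$ gives
\begin{align*}
F_\pm&=Q^3-2Q^3+Q\bigl((2s^2+Q)^2-4sN_\pm\bigr)+N_\pm^2\\
&=(N_\pm-2sQ)^2+4s^4Q .
\end{align*}
Hence
\begin{equation}\label{factor}
F_+-F_-=(N_+-N_-)\,G,\qquad\text{where } G=N_++N_--4sQ .
\end{equation}

An even permutation of $x,y,z$ fixes $N_+$ and $N_-$, and an odd one exchanges them. So $N_+-N_-$ is an alternating cubic, that is, a constant multiple of $(x-y)(y-z)(z-x)$. The six forms $\ell_\sigma$ are distinct and all take the value $2$ at $(1,1,1)$, so no two are proportional. By unique factorization $N_+\ne N_-$, and the constant is not zero.

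The cubic $G$ is symmetric. We evaluate it at three points:
$$\begin{array}{c|ccc|c}
(x,y,z) & N_+=N_- & s & Q & G\\ \hline
(1,0,0) & \alpha_1\alpha_2\alpha_3=6 & 1 & 3 & 0\\
(1,1,0) & P(2)=4 & 2 & 1 & 0\\
(1,1,1) & 2^3=8 & 3 & -6 & 88
\end{array}$$
By the first row, the coefficient of $x^3$ in $G$ is zero. By the second row, so is the coefficient of $x^2y$. The third row then gives $G=88\,xyz$, and (\ref{factor}) yields the claim.
\end{proof}

We next check that the conics are otherwise in general position with respect to $\Delta$.

\begin{lem}\label{position}
The following hold.
\begin{itemize}
\item[(1)] None of the conics $C$, $C_\sigma$ contains a singular point of $\Delta$.
\item[(2)] Each of them is transversal to each component of $\Delta$.
\item[(3)] For every $\sigma$, the set $C\cap C_\sigma\cap\Delta$ is empty.
\end{itemize}
\end{lem}

\begin{proof}
Permutations of the coordinates preserve $C$ and permute the $C_\sigma$. So it suffices to consider the points $(1:1:1)$, $(0:0:1)$, $(1:1:0)$ and the lines $z=0$, $x=y$, for an arbitrary $\sigma$. Write $\ell_\sigma=\alpha x+\beta y+\gamma z$. Then
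$$\alpha+\beta=2-\gamma,\qquad \alpha\beta=\gamma^2-2\gamma+5,\qquad \alpha^2+\beta^2=-6-\gamma^2 .$$
Since $P$ is irreducible, $\gamma$ is not a root of any non-zero rational polynomial of degree at most $2$. Thus all the values and discriminants below are non-zero.

(1) At $(1,1,1)$, $(0,0,1)$, $(1,1,0)$ the form $Q$ takes the values $-6$, $3$, $1$. The form $Q_\sigma$ takes the values $-2$, $3+\gamma^2$, $1+(2-\gamma)^2$.

(2) The restrictions of $Q$ and $Q_\sigma$ to $z=0$ are
$$3x^2-5xy+3y^2,\qquad (3+\alpha^2)x^2+(2\alpha\beta-5)xy+(3+\beta^2)y^2,$$
with discriminants $-11$ and $-8\gamma^2+40\gamma-39$. Their restrictions to $x=y$ are
$$x^2-10xz+3z^2,\qquad x^2-10xz+3z^2+\bigl((2-\gamma)x+\gamma z\bigr)^2,$$
with discriminants $88$ and $24\gamma^2-32\gamma+40$.

(3) The points of $C\cap C_\sigma$ lie on the line $\ell_\sigma=0$. This line meets $z=0$ only at $(\beta:-\alpha:0)$, and it meets $x=y$ only at $(\gamma:\gamma:\gamma-2)$. Neither point is on $C$, because
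$$Q(\beta,-\alpha,0)=2\gamma^2-10\gamma+7,\qquad Q(\gamma,\gamma,\gamma-2)=-6\gamma^2+8\gamma+12 .$$
\end{proof}

\begin{thm}\label{seed}
The curve $W$ is a union of seven distinct smooth conics. It avoids the singular points of $\Delta$, and each of its components is transversal to $\Delta$. Its singular points are:
\begin{itemize}
\item[(1)] $36$ nodes, which are precisely the points of $W_+\cap\Delta$; the curves $W_+$ and $W_-$ are smooth at each of them;
\item[(2)] $24$ tacnodes, none of which lies on $\Delta$.
\end{itemize}
\end{thm}

\begin{proof}
The conics are smooth by Lemma \ref{twonaruki}, and their position with respect to $\Delta$ is given by Lemma \ref{position}. By Proposition \ref{pencil},
\begin{equation}\label{base}
W_+\cap W_-=W_+\cap\Delta=W_-\cap\Delta .
\end{equation}
This set is finite, so the seven conics are distinct.

Let $p$ be a point of (\ref{base}). It is a smooth point of $\Delta$, so in an affine chart
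$$dF_+(p)-dF_-(p)=c\,d\delta(p)\neq0 .$$
Suppose that $dF_+(p)$ and $dF_-(p)$ are linearly dependent. Then both are multiples of $d\delta(p)$, and at least one of them is non-zero. The corresponding sextic is smooth at $p$ and tangent to $\Delta$, which contradicts Lemma \ref{position}(2). Hence $W_+$ and $W_-$ are smooth and transversal at $p$. By Lemma \ref{position}(3) we have $p\notin C$, so $p$ is a node of $W$. Since $W_+$ is transversal to $\Delta$, there are $36$ such points by B\'ezout's theorem.

The other points of $W\cap\Delta$ lie only on $C$, so $W$ is smooth there. We have thus also shown that $C\cup W_+$ and $C\cup W_-$ have no singular point on $\Delta$.

Outside $\Delta$ the sextics $W_+$ and $W_-$ are disjoint. So near any point outside $\Delta$, the curve $W$ coincides with one of the two Naruki arrangements. By Lemma \ref{naruki}, each arrangement contributes $12$ tacnodes. Those of the first lie on $W_+$ and those of the second lie on $W_-$, so the $24$ points are distinct.
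\end{proof}

\begin{rem}\rm
The count agrees with B\'ezout's theorem, since $4\binom72=36+2\cdot24$. A covering of order $e$ will turn each tacnode into $e^2$ tacnodes and each node into about $e^2/2$ tacnodes. This explains the constant $(24+36/2)/14^2=3/14$.
\end{rem}

\section{Curves with many tacnodes: The case $d$ divisible by $28$}\label{multiple}

\begin{prop}\label{pullback}
Let $g$ be a $\Delta$-covering of order $e$. Then $g^*W$ is a union of seven distinct smooth curves of degree $2e$. Its singular points are $42e^2-18e$ tacnodes and $36e$ nodes.
\end{prop}

\begin{proof}
Over $\PP^2\setminus\Delta$ the map $g$ is \'etale of degree $e^2$. So, over this open set, the pull-backs of the seven conics are smooth, and the singular points of $g^*W$ are $24e^2$ tacnodes.

Let $p\in W\cap\Delta$ and $q\in g^{-1}(p)$. By Theorem \ref{seed}, $p$ is a smooth point of $\Delta$, and we can use the coordinates of Lemma \ref{local}(2). A branch of $W$ at $p$ is transversal to $\Delta$, so it has an equation $v=h(u)$ with $h(0)=0$. Its pull-back at $q$ is the smooth branch $b=h(a^k)$. This proves that the pull-back of each conic is smooth everywhere, and that $g^*W$ is smooth at $q$ unless $p$ is a node.

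If $p$ is a node, its two branches are $v=h_1(u)$ and $v=h_2(u)$ with $h_1'(0)\ne h_2'(0)$. The function $h_1(a^k)-h_2(a^k)$ vanishes to order exactly $k$. So $q$ is a node of $g^*W$ if $k=1$, and a tacnode if $k=2$.

Let $n_k$ be the number of points $q$ over the $36$ nodes at which the exponent is $k$. Counting each fibre with multiplicities gives
$$n_1+2n_2=36e^2 .$$
By Lemma \ref{local}(2) and Theorem \ref{seed}(1), the points counted by $n_1$ are exactly the points of $\Delta_g\cap g^*W_+$. At each of them $g$ is a local isomorphism carrying $\Delta_g$ to $\Delta$, so $\Delta_g$ and $g^*W_+$ meet transversally. These two curves have degrees $6$ and $6e$, by Lemma \ref{local}(1). Hence $n_1=36e$ and $n_2=18e^2-18e$. The total number of tacnodes is $24e^2+n_2=42e^2-18e$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $d$ be a positive multiple of $28$. There is a plane curve of degree $d$, consisting of seven smooth curves of degree $d/7$, whose singular points are exactly $3d(d-6)/14$ tacnodes and $18d/7$ nodes.
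\end{thm}

\begin{proof}
The integer $e=d/14$ is even, so Proposition \ref{existence} provides a $\Delta$-covering $g$ of order $e$. By Proposition \ref{pullback}, the curve $g^*W$ has $42e^2-18e=3d(d-6)/14$ tacnodes, $36e=18d/7$ nodes, and no other singular point.
\end{proof}

\begin{ex}\rm
The first values are the following.
$$\begin{array}{l|cccc}
d & 28 & 56 & 84 & 112\\ \hline
\text{nodes} & 72 & 144 & 216 & 288\\
\text{tacnodes} & 132 & 600 & 1404 & 2544\\
\text{bound of Theorem \ref{HI}} & 166 & 681 & 1545 & 2757
\end{array}$$
From $d=112$ on, the number of tacnodes exceeds $d^2/5$. For $d=14\cdot2^n$, an explicit equation is obtained by substituting the $n$-th iterate of the map of Example \ref{ueda} into $QF_+F_-$.
\end{ex}

\section{Curves with many tacnodes: The general case}\label{general}

To pass to arbitrary degree we use two standard operations.

\begin{lem}\label{monotone}
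For all $d,e\ge1$ we have $t(d+1)\ge t(d)$ and $t(ed)\ge e^2t(d)$.
\end{lem}

\begin{proof}
Let $D$ be a curve of degree $d$ with simple singularities, $t(d)$ of which are tacnodes. Adding a general line to $D$ creates only nodes, which gives the first inequality.

For the second, choose coordinates so that $D$ avoids the coordinate points and meets the coordinate lines transversally at smooth points. Pull back $D$ under $(x:y:z)\mapsto(x^e:y^e:z^e)$. The resulting curve is smooth over the coordinate lines, and it has $e^2$ copies of each singular point of $D$.
\end{proof}

\begin{thm}\label{alld}
For every $d\ge1$,
$$\frac{3}{14}\,d^2-13d\ \le\ t(d)\ \le\ \frac29\,d^2 .$$
Moreover, the limit $\theta=\lim_{d\to\infty}t(d)/d^2$ exists, and $3/14\le\theta\le2/9$.
\end{thm}

\begin{proof}
For $d\le60$ the lower bound is negative. For $d>60$, let $d_0$ be the largest multiple of $28$ not exceeding $d$, so that $d_0\ge d-27$. By Lemma \ref{monotone} and Theorem \ref{main},
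$$t(d)\ge t(d_0)\ge\frac{3}{14}(d-27)(d-33)\ge\frac3{14}d^2-13d .$$

For fixed $n$ and $d\ge n$, Lemma \ref{monotone} gives $t(d)\ge\lfloor d/n\rfloor^2\,t(n)$. Hence $\liminf t(d)/d^2\ge t(n)/n^2$ for every $n$. So the limit $\theta$ exists and equals $\sup_n t(n)/n^2$. Theorem \ref{HI} gives $\theta\le2/9$, and therefore $t(d)\le 2d^2/9$ for all $d$. The lower bound gives $\theta\ge3/14$.
\end{proof}

\begin{rem}\rm
The curves that give the lower bound have only nodes and tacnodes, and their components are smooth. They are reducible, and we make no claim about irreducible curves.
\end{rem}

\section{Relations with configurations of tangent curves}\label{tangent}

Two smooth curves of degree $n$ are tangent at no more than $n^2/2$ points. The four conics of a Naruki arrangement reach this number in pairs, and so do their pull-backs under a general Kummer covering. One may ask how many curves can do so asymptotically.

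\begin{cor}\label{seven}
The following hold.
\begin{itemize}
\item[(1)] For every positive $n$ divisible by $4$ there are seven smooth plane curves of degree $n$, whose union has only nodes and tacnodes, such that any two of them are tangent at $n^2/2-3n$ points or more. Twelve of the $21$ pairs are tangent at exactly $n^2/2$ points.
\item[(2)] Among ten smooth plane curves of degree $n$ whose union has only nodes and tacnodes, there are two that are tangent at no more than $40n^2/81$ points.
\end{itemize}
\end{cor}

\begin{proof}
(1) Take the components of $g^*W$, where $g$ is a $\Delta$-covering of order $n/2$. By the proof of Proposition \ref{pullback}, every node of $g^*W$ lies on the sextic $\Delta_g$, and its two branches belong to $g^*W_+$ and to $g^*W_-$. So only the nine pairs $g^*C_\sigma$, $g^*C_\tau$ with $\sigma$ even and $\tau$ odd can have transversal intersections. Each such pair has at most $\deg\Delta_g\cdot n=6n$ of them. All other intersections have multiplicity $2$, and B\'ezout's theorem gives the claim.

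(2) By Theorem \ref{alld}, the union has at most $200n^2/9$ tacnodes. They are distributed among $45$ pairs.
\end{proof}

Thus the largest number of smooth curves of degree $n\to\infty$ that meet only in nodes and tacnodes, and are pairwise tangent at $(1/2-o(1))n^2$ points, is $7$, $8$ or $9$. A family of $r$ such curves gives $\theta\ge(r-1)/(4r)$. For $r=7,8,9$ this number is $3/14$, $7/32$ and $2/9$. So an affirmative answer for nine curves in the following question would complete the solution of Problem \ref{problem}.

\begin{prob}\rm
Do there exist eight, or nine, smooth plane curves of arbitrarily large degree $n$ whose union has only nodes and tacnodes, with only $o(n^2)$ nodes?
\end{prob}

\begin{thebibliography}{KTY}

\bibitem[CPS]{CPS} A. Calabri, D. Paccagnan and E. Stagnaro, {\em Plane algebraic curves with many cusps, with an appendix by Eugenii Shustin}, Ann. Mat. Pura Appl. {\bf 193} (2014), 909--921.

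\bibitem[C]{C} S. V. Chmutov, {\em Examples of projective surfaces with many singularities}, J. Algebraic Geom. {\bf 1} (1992), 191--196.

\bibitem[DJP]{DJP} A. Dimca, M. Janasz and P. Pokora, {\em On plane conic arrangements with nodes and tacnodes}, arXiv:2108.04004.

\bibitem[DP]{DP} A. Dimca and P. Pokora, {\em Maximizing curves viewed as free curves}, arXiv:2208.13399.

\bibitem[D]{D} C. Dupont, {\em Exemples de Latt\`es et domaines faiblement sph\'eriques de $\CC^n$}, arXiv:math/0110264.

\bibitem[GS]{GS} G.-M. Greuel and E. Shustin, {\em Plane algebraic curves with prescribed singularities}, in: Handbook of Geometry and Topology of Singularities II, Springer, 2021; arXiv:2008.02640.

\bibitem[Ha]{Ha} A. Hirano, {\em Construction of plane curves with cusps}, Saitama Math. J. {\bf 10} (1992), 21--24.

\bibitem[Hi]{Hi} F. Hirzebruch, {\em Singularities of algebraic surfaces and characteristic numbers}, Contemp. Math. {\bf 58}, Part I (1986), 141--155.

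\bibitem[I]{I} K. Ivinskis, {\em Normale Fl\"achen und die Miyaoka--Kobayashi Ungleichung}, Diplomarbeit, Bonn, 1985.

\bibitem[KTY]{KTY} J. Kaneko, S. Tokunaga and M. Yoshida, {\em Complex crystallographic groups II}, J. Math. Soc. Japan {\bf 34} (1982), 595--605.

\bibitem[L]{L} A. Langer, {\em Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. {\bf 86} (2003), 358--396.

\bibitem[MS]{MS} G. Megyesi and E. Szab\'o, {\em On the tacnodes of configurations of conics in the projective plane}, Math. Ann. {\bf 305} (1996), 693--703.

\bibitem[M]{M} Y. Miyaoka, {\em The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. {\bf 268} (1984), 159--171.

\bibitem[N]{N} I. Naruki, {\em Some invariants for conics and their applications}, Publ. Res. Inst. Math. Sci. {\bf 19} (1983), 1139--1151.

\bibitem[Roe]{Roe} J. Ro\'e, {\em Tacnodes and cusps}, arXiv:math/9905001.

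\bibitem[Ron]{Ro} F. Rong, {\em Latt\`es maps on $\PP^2$}, arXiv:0909.2472.

\bibitem[U]{U} T. Ueda, {\em Complex dynamical systems on projective spaces}, in: Chaotic Dynamical Systems, World Scientific, 1993, 120--138.

\end{thebibliography}

\end{document}
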